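\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Map}{\mathrm{Map}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Fundamental groups of bundles with exotic tori as fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every exotic torus of dimension at least five, we determine the closed simply connected manifolds over which it is the fiber of a smooth bundle whose total space has finite fundamental group. We also determine the finite groups that arise. Over a base of dimension $d$, the primary cyclic factors of the group can be chosen of order $O(d)$, and this rate is best possible.
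\end{abstract}

\maketitle

\section{Introduction}

A foliation of a Riemannian manifold is called Riemannian if its leaves are locally equidistant. For a suitable metric, the fibers of any smooth bundle of closed manifolds form such a foliation. Galaz-Garc\'ia and Radeschi \cite[p.~604]{GGR15} asked for non-trivial singular Riemannian foliations whose leaves are exotic tori, that is, manifolds homeomorphic but not diffeomorphic to $T=\BR^n/\BZ^n$. Farrell and Wu \cite[Theorem 1.2]{FW} produced examples. Given an exotic torus $\BT$ of dimension $n\geq 12$ and a simply connected $4$-manifold $M$ with $b_2(M)=n$, they constructed a smooth bundle
\begin{equation}\label{bundle}
\BT\hookrightarrow E\longrightarrow M
\end{equation}
with $\pi_1(E)$ finite abelian. Their argument is rational and does not identify the group. This suggests the following question.

\begin{question}
Given $\BT$, which simply connected manifolds $M$ carry a bundle \eqref{bundle} with $\pi_1(E)$ finite, and which finite groups occur?
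\end{question}

We answer both parts for $n\geq5$. Fix a homeomorphism $\BT\cong T$. The smooth structure is then classified by a non-zero element
$$\sigma=\sum_I\sigma_Ix_I\ \in\ [T,\Top/\OO]\cong\bigoplus_{\emptyset\neq I\subset\{1,\dots,n\}}\pi_{|I|}(\Top/\OO).$$
Here $x_I:T\to S^{|I|}$ projects to the coordinate torus $T^I$ and collapses onto its top cell. For a primitive vector $v\in\BZ^n$, let $S_v\subset T$ be the circle in direction $v$, and let $N(v)$ be the least $N\geq1$ such that $N\sigma$ is pulled back from $T/S_v$. Let $\Lambda\subset\BZ^n$ be generated by the vectors $N(v)v$, and put
$$A(\BT)=\BZ^n/\Lambda .$$
This is a finite group whose exponent is the order of $\sigma$. For instance, if $\Sigma$ is a homotopy $k$-sphere of order $q$, then $A((T^k\#\Sigma)\times T^{n-k})\cong(\BZ/q)^k$; see Lemma \ref{lattice}.

\begin{thm}\label{main}
Let $\BT$ be an exotic torus of dimension $n\geq5$.
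\begin{enumerate}
\item A simply connected manifold $M$, of any dimension, carries a smooth bundle \eqref{bundle} with $\pi_1(E)$ finite if and only if $b_2(M)\geq n$.
\item A finite group is isomorphic to $\pi_1(E)$ for a smooth bundle \eqref{bundle} over some simply connected manifold if and only if it is abelian, can be generated by $n$ elements, and surjects onto $A(\BT)$.
\item Each group in (2) occurs over every simply connected $4$-manifold with $b_2^+,b_2^-\geq n$. If $\sigma$ has odd order, it occurs over every simply connected $4$-manifold with $b_2\geq n$.
\end{enumerate}
\end{thm}

Over a prescribed base of high dimension the group may have to be larger than $A(\BT)$. The next theorem says by how much. Put $r_p=\dim_{\BF_p}A(\BT)\otimes\BF_p$. By Theorem \ref{main}, this is a lower bound for the $p$-rank of a finite $\pi_1(E)$.

\begin{thm}\label{growth}
Let $\BT$ be an exotic torus of dimension $n\geq5$.
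\begin{enumerate}
\item There is a constant $C$, depending only on $n$, such that every simply connected $d$-manifold with $b_2\geq n$ carries a smooth bundle \eqref{bundle} with
$$\pi_1(E)\cong\bigoplus_p(\BZ/q_p)^{r_p},\qquad q_p\text{ a power of }p,\quad q_p\leq Cd.$$
\item The linear bound is optimal. Let $\BT=(T^7\#\Sigma)\times T^{n-7}$ with $\Sigma$ of order $7$, and let $M=(\CP^{2m})^n$, so that $d=4mn$. If $\pi_1(E)$ is finite, then it contains $(\BZ/q)^6$ for a power $q$ of $7$ with $q>d/(8n)$.
\item Suppose that some $\sigma_I$ is neither zero nor a Kervaire sphere. Then the least order of $\pi_1(E)$ for $M=(\CP^m)^n$ tends to infinity with $m$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $\Top/\OO$ is $2$-connected, Lemma \ref{lattice} gives $r_p\geq3$ for every prime $p$ dividing the order of $\sigma$. So for $n\geq5$ and $M$ simply connected, $\pi_1(E)$ has at least $8$ elements. In particular, the bundles with simply connected total space sought in \cite[Remark 1.3]{FW} do not exist in these dimensions.
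\end{rem}

The value $8$ is attained for every $n\geq 5$: take $\sigma=\theta x_{\{1,2,3\}}$, where $\theta$ generates $\pi_3(\Top/\OO)=\BZ/2$. This gives the following corollary. The examples of \cite{FW} begin in dimension $16$.

\begin{cor}
In every dimension at least $9$, some closed manifold with fundamental group $(\BZ/2)^3$ has a Riemannian foliation by exotic tori.
\end{cor}

\begin{rem}
If $\sigma$ has even order and $\min(b_2^+,b_2^-)<n$, the list of groups over a given $4$-manifold can be shorter (Proposition \ref{spin}). We do not determine it in that case. We also leave open whether Kervaire spheres are a real exception in Theorem \ref{growth}(3). Fibers of dimension four are discussed in Proposition \ref{four}.
\end{rem}

We first turn the existence of \eqref{bundle} into an extension problem. This uses the topological triviality of the vertical tangent bundle, which goes back to Bustamante, Farrell and Jiang \cite[Section 5]{BFJ16}. For $\BT=T^n\#\Sigma$, the group $A(\BT)\cong\BZ^n\otimes\langle\Sigma\rangle$ already appears in the computation of the mapping class group by Bustamante, Krannich, Kupers and Tshishiku \cite[Theorem D]{BKKT}. The idea of killing finite obstructions by power maps is from \cite[Proposition 2.6]{FW}. For the linear bound we need maps between lens spaces of the kind constructed by Stolz \cite{St89}, Meyer \cite{Me98} and Crabb \cite{Cr22}. We adapt the stable homotopy method of Stolz and Meyer to control the dependence on the order of the group.

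Throughout, the manifolds in \eqref{bundle} are closed and connected, and $n\geq5$ unless we say otherwise.

\section{Some calculations in homotopy theory}

This section sets up the extension problem and solves it in the cases we need. Write $Y_n=\Top(n)/\OO(n)$ and $Y=\Top/\OO$. A map to $Y_n$ amounts to a vector bundle of rank $n$ with a topological trivialization. We use the following facts from smoothing theory; see \cite[Essays IV and V]{KS77}, \cite{BL74} and \cite[Section 1]{GIW}.

\begin{itemize}
\item[(S1)] $Y$ is a $2$-connected infinite loop space with finite homotopy groups. We have $\pi_3Y=\BZ/2$, $\pi_4Y=0$ and $\pi_kY=\Theta_k$ for $k\geq5$. The map $Y_n\to Y$ is $(n+2)$-connected.
\item[(S2)] Isotopy classes of smoothings of $T$ correspond to $[T,Y_n]$, using the trivialization of the tangent microbundle by translations.
\item[(S3)] For a bundle of closed topological $n$-manifolds over a finite complex, every vector bundle structure on the vertical tangent microbundle is induced, up to homotopy, by a fiberwise smoothing.
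\end{itemize}
By (S1) we have $[T,Y_n]=[T,Y]$, and we write $\sigma$ for the class of $\BT$ in either set.

For $M$ simply connected, the \emph{Euler class} of \eqref{bundle} is the boundary map
$$c:H_2(M)=\pi_2(M)\longrightarrow\pi_1(\BT)=\BZ^n,$$
viewed in $H^2(M;\BZ^n)$. Thus $\pi_1(E)=\operatorname{coker}c$. Let $P_c\to M$ be the principal $T$-bundle with Euler class $c$, and identify its fiber over the base point with $T$.

\begin{prop}\label{criterion}
Let $M$ be simply connected. A class $c\in H^2(M;\BZ^n)$ is the Euler class of a smooth $\BT$-bundle if and only if $\sigma:T\to Y_n$ extends over $P_c$.
\end{prop}

\begin{proof}
The vertical tangent microbundle of $P_c$ is trivialized by translations, so an extension of $\sigma$ is a vector bundle structure on it. By (S3) and (S2), $P_c$ has a fiberwise smoothing with fiber $\BT$. A bundle over $M$ with structure group $\Diff(\BT)$ is isomorphic to a smooth bundle, so $c$ is realized.

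Conversely, let $E$ be a smooth $\BT$-bundle with Euler class $c$. Since $M$ is simply connected, we can choose an atlas whose transition maps are isotopic to the identity. We arrange that the base point lies in only one chart. For a homeomorphism $h$ of $T$ homotopic to the identity and for $x\in T$, choose lifts $\tilde h,\tilde x$ to $\BR^n$ and put
$$D_xh(u)=\tilde h(\tilde x+u)-\tilde h(\tilde x).$$
This is a homeomorphism of $(\BR^n,0)$. It is independent of the lifts and satisfies the chain rule. Applied to the transition maps of $E$, it defines an $\BR^n$-bundle over $E$. The local formula $(x,u)\mapsto(x,x+u)$ identifies this bundle with the vertical tangent microbundle.

Set $D^t_xh(u)=tD_xh(u/t)$ for $0<t\leq1$, and $D^0_xh=\mathrm{id}$. We have
$$|D^t_xh(u)-u|\leq2t\sup|\tilde h-\mathrm{id}|,$$
so $D^t_xh$ is continuous in $(t,x,h)$. It satisfies the chain rule for each $t$. We obtain an $\BR^n$-bundle over $E\times[0,1]$ that is trivialized over the deformation retract $E\times0\cup T\times[0,1]$. Hence the vertical tangent microbundle of $E$ has a trivialization that is the standard one over $T$. Together with the vertical tangent vector bundle, it gives a map $E\to Y_n$ extending $\sigma$.

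Finally, the identity component of the monoid of self-equivalences of $T$ has classifying space $K(\BZ^n,2)$. So there is a fiber homotopy equivalence $P_c\to E$ that is homotopic to the identity on $T$.
\end{proof}

For $v\in\BZ^n$ define $\mu_v:S^1\times T\to T$ by $\mu_v(t,x)=x+tv$. After a linear change of coordinates we have $\Lambda=\bigoplus_iN_i\BZ e_i$. We call such coordinates \emph{adapted}, and put $I_p=\{i:p\mid N_i\}$. Note that $|I_p|=r_p$.

\begin{lem}\label{lattice}
\begin{enumerate}
\item A vector $v$ lies in $\Lambda$ if and only if $\sigma\mu_v:S^1\times T\to Y$ extends over $D^2\times T$.
\item In adapted coordinates, $N_i\sigma_I=0$ whenever $i\in I$. Hence the $p$-primary part of $\sigma$ is pulled back from $T^{I_p}$, and the exponent of $A(\BT)$ is the order of $\sigma$.
\item If $\sigma=\theta x_{\{1,\dots,k\}}$ with $\theta$ of order $q$, then $A(\BT)\cong(\BZ/q)^k$.
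\end{enumerate}
\end{lem}

\begin{proof}
For $\tau:T\to Y$, the map $\tau\mu_v$ is a loop in $\Map(T,Y)$. Translate it to a class $d_v\tau\in\pi_1(\Map(T,Y),0)$. This class is additive in $v$ and in $\tau$, and it vanishes exactly when $\tau\mu_v\simeq\tau\mu_0$.

Let $v$ be primitive and write $T=S_v\times T'$. If $\tau$ is pulled back from $T/S_v$, then $d_v\tau=0$. Conversely, restricting a homotopy $\tau\mu_v\simeq\tau\mu_0$ to $S^1\times T'$ shows that $\tau$ is pulled back from $T'=T/S_v$. Since $d_{Nv}\sigma=d_v(N\sigma)$, we get $d_{Nv}\sigma=0$ if and only if $N(v)$ divides $N$. So $\Lambda$ is the kernel of $v\mapsto d_v\sigma$, which is (1).

In adapted coordinates it follows that $N_i=N(e_i)$. Thus $N_i$ divides the order of $\sigma$, and $N_i\sigma$ is pulled back from $T/S_{e_i}$. This gives (2).

In (3), clearly $\Lambda\supset q\BZ^k\oplus\BZ^{n-k}$. Suppose $v\in\BZ^k$ is primitive and $Nv\in\Lambda$. Then $N\sigma|_{T^k}$ is pulled back from its restriction to a subtorus of dimension $k-1$, on which $x_{\{1,\dots,k\}}$ is null-homotopic. So $N\theta=0$, and the inclusion is an equality.
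\end{proof}

Give $S^\infty/(\BZ/N)$ its usual structure with one cell in each dimension, and let $X^j(N)$ be the $j$-skeleton. The lens space $L_m(N)=X^{2m+1}(N)$ is the circle bundle over $\CP^m$ whose Euler class is $N$ times a generator. Its fiber is $X^1(N)=S^1$. Hence if $\dim M\leq2m$ and $c=(N_1a_1,\dots,N_na_n)$ with $a_i\in H^2(M;\BZ)$, there is a bundle map
\begin{equation}\label{universal}
P_c\longrightarrow L_m(N_1)\times\dots\times L_m(N_n)
\end{equation}
that is the identity on $T$. Raising the complex coordinates to the $k$-th power and normalizing gives a cellular map $\psi_k:L_m(kN)\to L_m(N)$. It is the identity on $S^1$ and has degree $k^j$ on the cells of dimensions $2j$ and $2j+1$. The next lemma provides maps that also lower the dimension.

\begin{lem}\label{compress}
For each prime $p$ there is an integer $\kappa\geq2$ with the following property. If $1\leq a<s$ and
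$$1\leq m\leq p\,(k-\lceil s/a\rceil-\kappa),$$
then there is a map $L_m(p^s)\to L_k(p^{s-a})$ that is the identity on $S^1$.
\end{lem}

\begin{proof}
Put $X=X^{2m+2}(p^s)$ and $b=\lceil s/a\rceil$. Let $\lambda$ be the $p^a$-th tensor power of the standard complex line bundle over $X$, and let $\xi=k\lambda$. A section of the sphere bundle $S(\xi)$ over $L_m(p^s)$ induces a map $L_m(p^s)\to L_{k-1}(p^{s-a})$ that preserves the standard generators of the fundamental groups. After a homotopy it is the identity on $S^1$. So it suffices to find such a section.

We first show that the stable cohomotopy Euler class of $\xi$ vanishes. This class is the composite of maps of Thom spectra
$$X^{-k\lambda}\to X^{-(k-1)\lambda}\to\dots\to X^{-\lambda}\to X_+\to S^0 .$$
Under the Thom isomorphisms, each of the first $k$ maps induces multiplication by $c_1(\lambda)$, which is divisible by $p^a$. So each is zero in mod $p$ cohomology. Moreover $c_1(\lambda)^b=0$, because $p^s$ kills $\tilde H^*(X;\BZ)$. Thus $X^{-b\lambda}\to S^0$ lifts to the fiber $F$ of $S^0\to H\BZ$. The Euler class therefore lifts to a map $X^{-\xi}\to F$ of Adams filtration at least $k-b$.

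Let $\mathcal A$ be the mod $p$ Steenrod algebra and $\beta$ the Bockstein. Up to a shift, $H^*(F;\BF_p)$ is the positive degree part of $\mathcal A/\mathcal A\beta$, which is free over the exterior algebra on $\beta$. For such a module, the vanishing theorem of Adams \cite{Ad66} and Liulevicius \cite{Li63} gives a constant $\kappa_0$ with
$$\operatorname{Ext}^{f,f+j}_{\mathcal A}(H^*(F;\BF_p),\BF_p)=0\qquad\text{for }j<(2p-2)f-\kappa_0 .$$
The cells of $X^{-\xi}$ have dimension at most $2m+2-2k$. Choose $\kappa$ with $2p\kappa>\kappa_0+2$. Our hypothesis then gives
$$2m+2-2k<(2p-2)(k-b)-\kappa_0 .$$
Filtering $H^*(X^{-\xi};\BF_p)$ by degree, we see that the Adams spectral sequence for $[X^{-\xi},F]$ is zero in filtrations $f\geq k-b$. This group is a finite $p$-group, since $F$ is connected with finite homotopy groups and $X^{-\xi}[1/p]\simeq S^{-2k}[1/p]$. So the lift is null, and the Euler class vanishes.

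Write $Q=\Omega^\infty\Sigma^\infty$. A null-homotopy of the Euler class is a section of the bundle over $X$ whose fiber at $x$ is the space of paths from $0$ to $\infty$ in $Q(S^{\xi_x})$. Sending a unit vector to its ray maps $S(\xi)$ to this bundle. On fibers this is the stabilization $S^{2k-1}\to QS^{2k-1}$. By the suspension theorems of Freudenthal and Serre \cite{Se53}, the group $\pi_i(QS^{2k-1},S^{2k-1})$ is finite of order prime to $p$ for $i<2pk-2$, hence for $i\leq2m+1$. In positive degrees $i\leq 2m+1$, the cohomology of $X$ with such local coefficients is that of the group $\BZ/p^s$, and is zero. So over $L_m(p^s)$ the section can be deformed into $S(\xi)$.
\end{proof}

\begin{prop}\label{linear}
Let $W$ be a simply connected space whose homotopy groups are finite $p$-groups, and let $\tau:T^r\to W$ be a map. There is a constant $C$ such that, for every $m\geq1$, the map $\tau$ extends over $L_m(q)^r$ for some power $q\leq Cm$ of $p$.
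\end{prop}

\begin{proof}
Let $m(s)$ be the supremum of those $m$ for which $\tau$ extends over $L_m(p^s)^r$. We may assume it is always finite. The maps $\psi_p$ show that it is non-decreasing.

Suppose $\tau$ has been extended over the union of $T^r$ and the $i$-skeleton of $L_m(p^s)^r$. The next obstruction is a cellular cochain relative to $T^r$ with values in $\pi_iW$. Every cell outside $T^r$ has a factor of dimension at least $2$. So the cochain pulls back to zero under $(\psi_k)^r$ for $k=|\pi_iW|$. By induction on $i$, we get $m(s)\to\infty$.

By Lemma \ref{compress},
\begin{equation}\label{recursion}
m(s)\geq p\,\big(m(s-a)-\lceil s/a\rceil-\kappa\big)\qquad(1\leq a<s).
\end{equation}
We use this twice. Put $D=\kappa+3$, choose $s_0\geq2$ with $m(s_0)>2D$, and set $s_{t+1}=s_t+\lceil s_t/2\rceil$. With $a=\lceil s_t/2\rceil$, inequality \eqref{recursion} gives inductively
$$m(s_{t+1})-2D\geq2\,(m(s_t)-2D).$$
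So $m(s_t)\geq2^t$, while $s_t+1\leq(3/2)^t(s_0+1)$. Hence the function
$$u(s)=m(s)-2(s+\kappa+2)$$
is positive at some $s=s_*\geq 2$. Now \eqref{recursion} with $a=1$ gives $u(s)\geq p\,u(s-1)$. Therefore $m(s)\geq p^{s-s_*}$ for all $s\geq s_*$, and we can take $C=p^{s_*+1}$.
\end{proof}

The matching lower bound will come from complex $K$-homology.

\begin{lem}\label{ktheory}
Let $q_1,q_2\leq m/2$ be powers of $p$. Then $[S^1]\times[S^1]=0$ in $K_2(L_m(q_1)\times L_m(q_2))$.
\end{lem}

\begin{proof}
Let $q=p^s\leq m/2$ and $X=X^{2m}(q)$. Let $J$ be the ideal $(z-1)$ of $\BZ[z]/(z^q-1)$. Then $K^1(X)=0$ and $\tilde K^0(X)=J/J^{m+1}$; see \cite[Section 2.7]{At67}. The universal coefficient theorem gives $K_1(X)=\operatorname{Hom}(J/J^{m+1},\BQ/\BZ)$. Evaluating on the elements $z^u-1$ identifies this with the group of functions $f:\BZ/q\to\BQ/\BZ$ such that $f(0)=0$ and $\Delta^{m+1}f=0$. Here $\Delta f(u)=f(u+1)-f(u)$. The class $[S^1]$ comes from $X^2(q)$, so it is an additive function. It is thus a multiple of $\ell(u)=u/q$.

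Write $u=\sum_{j=0}^{s-1}u_jp^j$ with $0\leq u_j<p$, and put $g_i(u)=u_{s-i}/p^{2i}$ for $1\leq i\leq s$. Then
$$\ell=\sum_ip^ig_i,\qquad p^{2i}g_i=0 .$$
The function $g_i$ has period $p^{s-i+1}$. On functions of period $p^a$, the operator $\Delta^{p^a}$ is divisible by $p$, because $(z-1)^{p^a}\equiv z^{p^a}-1$ modulo $p$. So $\Delta^eg_i=0$ for $e=2ip^{s-i+1}$. As $e\leq2q\leq m$, we have $g_i\in K_1(X)$.

Do this for $q_1$ and $q_2$, obtaining classes $g_i$ and $g_j'$. Then $[S^1]\times[S^1]$ is a multiple of $\sum_{i,j}p^{i+j}g_i\times g'_j$. Every term is zero, since $i+j\geq2\min(i,j)$.
\end{proof}

Over a $4$-manifold, nothing is lost at odd primes.

\begin{prop}\label{odd}
Suppose that $\sigma$ has odd order, that $M$ is a simply connected $4$-manifold, and that $c\in H^2(M;\BZ^n)$ has image in $\Lambda$. Then $\sigma:T\to Y_n$ extends over $P_c$.
\end{prop}

\begin{proof}
Use adapted coordinates. The $N_i$ are odd, and we have the map \eqref{universal} with $m=2$.

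\smallskip\noindent\textbf{Claim.} Let $Z$ be an infinite loop space, and let $\theta\in\pi_{|I|}Z$ be killed by $N_i$ for all $i\in I$. Then $\theta x_I:T\to Z$ extends over $P_c$.
\smallskip

We first deduce the proposition. Write $Y\simeq Y_{(2)}\times Y_{\rm odd}$ for the primary decomposition.

Suppose $n\geq13$. By the claim and Lemma \ref{lattice}(2), $\sigma$ extends to a map $P_c\to Y_{\rm odd}$. Let $C(D^l)$ be the smooth concordance space of the disc. For $l\geq n$, the group $\pi_i(Y_{l+1},Y_l)$ is zero for $i\leq l+1$ and is $\pi_{i-l-2}C(D^l)$ otherwise \cite{BL74}. For $l\geq13$ the groups $\pi_jC(D^l)$ with $j=0,1,2$ are in the stable range \cite{Ig88}, and they are $0$, $\BZ/2$, $0$ \cite{WJR,Ro02,BM19}. Hence $\pi_i(Y,Y_n)$ is a finite $2$-group for $i\leq n+4$. The reduced cohomology of $Y_{\rm odd}$ with such coefficients vanishes, so its $(n+4)$-skeleton lifts to $Y_n$. Since $\dim P_c=n+4$, our extension lifts to $Y_n$. The lift restricts to $\sigma$ by (S1).

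Suppose $n\leq12$. The odd torsion of $\pi_kY$ for $k\leq12$ consists of one copy of $\BZ/p$ for each of $(p,k)=(7,7),(3,10),(31,11)$ \cite{KM63}. For the pairs with $k\leq n$, let $W_p=S^k\cup_pe^{k+1}$. Then $\pi_iW_p=0$ for $k<i\leq 12$. We get a map
$$\textstyle\prod W_p\simeq\bigvee W_p\longrightarrow Y_{\rm odd}$$
that is an isomorphism on $\pi_i$ for $i\leq n$. It lifts to $Y_n$ by (S1). So $\sigma$ comes from maps $\tau_p:T\to W_p$, and it suffices to extend these. Each $\tau_p$ is determined by a class in $H^k(T;\BF_p)$, which is pulled back from $T^{I_p}$.

For $p=3$ or $31$, the claim extends $T\to W_p\to QW_p$ over $P_c$. The extension lifts to $W_p$ because $\dim P_c\leq16<2k-1$.

For $p=7$, the class of $\tau_7$ extends to a class $u\in H^7(P_c;\BF_7)$. We can take $u$ to be a polynomial in classes $t_i\in H^1(P_c;\BF_7)$, $i\in I_7$, pulled back from the lens spaces. Through degree $18$, the reduced mod $7$ cohomology of $K(\BZ/7,7)$ has basis $\iota$, $\beta\iota$, $\iota\beta\iota$, $(\beta\iota)^2$. So the pair $(K(\BZ/7,7),W_7)$ is $14$-connected, with $\pi_{15}=\BZ/7$ and $\pi_{16}=0$. The only obstruction to lifting $u$ to $W_7$ is therefore a multiple of $u\,\beta u$. Every term of $u\,\beta u$ contains thirteen factors $t_i$, and there are at most twelve distinct ones. So the obstruction vanishes.

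\smallskip\noindent\textbf{Proof of the Claim.} Let $N$ be the order of $\theta$ and let $k=|I|$. We first construct a stable retraction $L_2(N)\to X^2(N)$. As $N$ is odd, $\pi^s_2X^2(N)=\pi^s_3X^2(N)=0$. The remaining obstruction lies in $\pi^s_4X^2(N)=\BZ/\gcd(3,N)$. It is detected by the mod $3$ operation $P^1:H^1(L_2(N))\to H^5(L_2(N))$, which is zero by instability. So the retraction exists.

Next, the identity of the Moore spectrum $S/N$ has order $N$. So there is a map $(S/N)^{\wedge k}\to S/N$ of degree one on the bottom cell. Using \eqref{universal} and the maps $\psi_{N_i/N}$, we obtain stable maps
$$P_c\to L_2(N)^{\wedge k}\to X^2(N)^{\wedge k}\to S^k\cup_Ne^{k+1}$$
whose composite restricts to $x_I$ on $T$. Finally, $\theta$ extends over $S^k\cup_Ne^{k+1}$.
\end{proof}

\section{Proofs of the main theorems}

We begin with the upper bound, since it contains the existence statement of Theorem \ref{main}(1).

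\begin{proof}[Proof of Theorem \ref{growth}(1)]
Let $W\to Y$ be the $(n+1)$-st stage of a homology decomposition of $Y$. Then $W$ is a simply connected finite complex of dimension at most $n+2$ with finite reduced homology, and the map is $(n+1)$-connected. It lifts to $Y_n$ by (S1), and it induces bijections $[T^r,W]\cong[T^r,Y]$ for $r\leq n$. The space $W$ is the product of finitely many localizations $W_{(p)}$, whose homotopy groups are finite $p$-groups.

Use adapted coordinates. By Lemma \ref{lattice}(2), $\sigma$ lifts to a map $T\to W$ whose $p$-component factors through some $\tau_p:T^{I_p}\to W_{(p)}$. By Proposition \ref{linear}, $\tau_p$ extends over $L_d(q_p)^{I_p}$ for a power $q_p\leq Cd$ of $p$. There are only finitely many $\sigma$ for given $n$, so $C$ can be chosen to depend only on $n$. Put $Q_i=\prod_{p\mid N_i}q_p$. Composing with projections and power maps, we extend $\sigma$ to a map
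$$L_d(Q_1)\times\dots\times L_d(Q_n)\longrightarrow W\longrightarrow Y_n .$$

Since $b_2(M)\geq n$, there is a surjection $(a_1,\dots,a_n):H_2(M)\to\BZ^n$. By \eqref{universal} and Proposition \ref{criterion}, the class $c=(Q_1a_1,\dots,Q_na_n)$ is realized by a smooth $\BT$-bundle. Its cokernel is $\bigoplus_i\BZ/Q_i=\bigoplus_p(\BZ/q_p)^{r_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\operatorname{coker}c$ is finite, then $b_2(M)\geq n$. The converse in (1) has just been proved.

The principal $T$-bundle over $S^2$ with Euler class $v$ is obtained from $T$ by attaching $D^2\times T$ along $\mu_{\pm v}$. By Lemma \ref{lattice}(1), the map $\sigma:T\to Y$ extends over it if and only if $v\in\Lambda$. Suppose $c$ is the Euler class of a smooth $\BT$-bundle. Apply Proposition \ref{criterion} and pull back along all based maps $S^2\to M$. We find $\operatorname{im}c\subset\Lambda$. So $\pi_1(E)=\BZ^n/\operatorname{im}c$ surjects onto $A(\BT)$, and the conditions in (2) are necessary.

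It remains to prove (3). Let $\Gamma$ be a group satisfying these conditions. By Gasch\"utz's lemma, the projection $\BZ^n\to A(\BT)$ lifts to a surjection $\BZ^n\to\Gamma$. Its kernel $\Lambda'$ is contained in $\Lambda$. We must realize a class $c$ with image $\Lambda'$. If $\sigma$ has odd order and $b_2(M)\geq n$, this is done by Propositions \ref{odd} and \ref{criterion}.

Now let $\sigma$ be arbitrary and $b_2^\pm(M)\geq n$. Choose a basis $v_1,\dots,v_n$ of $\Lambda'$. Let $P$ be the principal $T$-bundle over $\bigvee_{i=1}^nS^2$ with Euler class $v_i$ on the $i$-th sphere. Since $v_i\in\Lambda$, the map $\sigma$ extends to $P\to Y$. Since $\dim P=n+2$, the extension lifts to $Y_n$.

By the classification of indefinite unimodular forms, there are $a_1,\dots,a_n\in H^2(M;\BZ)$ that form a basis of a direct summand and satisfy $a_ia_j=0$ for all $i,j$. Up to homotopy, $M$ is a wedge of $2$-spheres with one $4$-cell attached. The $a_i$ define a map from this wedge to $\bigvee_{i=1}^nS^2$. It extends over the $4$-cell, because $\pi_3(\bigvee S^2)$ is detected by cup products. The resulting map $M\to\bigvee S^2$ is onto on $H_2$. So the pullback of $P$ is a bundle $P_c$ with $\operatorname{im}c=\Lambda'$, and $\sigma:T\to Y_n$ extends over it. Proposition \ref{criterion} completes the proof.
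\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(2)]
Here $\sigma=\theta x_{\{1,\dots,7\}}$ with $\theta\in\pi_7Y$ of order $7$. Let $\Phi$ be the fiber of the rationalization $BU\to BU_\BQ$. It represents $K^{-1}(-;\BQ/\BZ)$. As $Y$ is rationally acyclic, the composite $Y\to B\OO\to BU$ lifts to a map $\rho:Y\to\Phi$.

We check that $\rho\theta\neq0$ in $\pi_7\Phi=\BQ/\BZ$. Extend $\theta$ to $g:S^7\cup_7e^8\to Y$. If $\rho\theta=0$, then $\rho g$ is null, because $\pi_8\Phi=0$. Then $g$ becomes null in $BU$, hence in $B\OO$ since $7$ is odd. So $g$ lifts to $\Top$. But the stable stems $\pi_7^s$ and $\pi_8^s$ have no $7$-torsion, so $\pi_7(\Top)_{(7)}\cong\pi_8(\GG/\Top)_{(7)}\cong\BZ_{(7)}$ is torsion-free. This forces $\theta=0$, a contradiction.

Let $c$ be the Euler class of a smooth $\BT$-bundle over $M=(\CP^{2m})^n$ with finite cokernel. Choose a basis $v_1,\dots,v_n$ of $\BZ^n$ such that $\operatorname{im}c=\bigoplus R_i\BZ v_i$. After reordering, the projections of $v_1,\dots,v_7$ to $\BZ^7$ have determinant prime to $7$. On the subtorus they span, $\sigma$ is therefore given by a non-zero multiple of $\theta$ on the top cell. Let $q_i$ be the $7$-part of $R_i$. As $d/(8n)=m/2$, it suffices to show that at most one of $q_1,\dots,q_7$ is at most $m/2$.

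Suppose that $q_1,q_2\leq m/2$. By cellular approximation, every homomorphism $H_2(\CP^m\times\CP^m)\to H_2(M)$ is induced by a map. So $P_c$ pulls back to $L_m(R_1)\times L_m(R_2)\times T^{n-2}$, and $\sigma$ extends over this space by Proposition \ref{criterion}. The coverings $L_m(q_i)\to L_m(R_i)$ have degree prime to $7$ on $S^1$. We obtain a map
$$f:L_m(q_1)\times L_m(q_2)\times T^5\longrightarrow Y$$
whose restriction to $T^7$ is given by a non-zero multiple $\theta'$ of $\theta$ on the top cell. The pairing of $\rho f$ with the $K$-homology class $[S^1]^{\times7}$ is $\pm\rho\theta'\neq0$. But this class is zero by Lemma \ref{ktheory}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(3)]
Suppose the least order stays bounded for infinitely many $m$. Then there is one $N\geq1$ such that the corresponding Euler classes all have image containing $N\BZ^n$. Pulling back as in the previous proof, we see that $\sigma:T\to Y_n$ extends over $L_m(N)^n$ for every $m$.

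Fix a prime $p$ and write $N=qw$, with $q$ a power of $p$ and $w$ prime to $p$. Let $\sigma'=\sum w^{|I|}\sigma_Ix_I$ be the pullback of $\sigma$ under multiplication by $w$. Passing to coverings, we see that $\sigma'$ extends over each of the complexes $Z_m=X^{2m}(q)^n$. These are finite and rationally acyclic, and their union is $B\Pi$ for $\Pi=(\BZ/q)^n$.

Let $\GG(n)$ be the monoid of self-equivalences of $S^{n-1}$. The space $\GG(n)/\OO(n)$ is simply connected and of finite type, so each set $[Z_m,\GG(n)/\OO(n)]$ is finite. Compose the extensions of $\sigma'$ with $Y_n\to\GG(n)/\OO(n)$. The resulting homotopy classes form an inverse system of non-empty finite sets. Hence there is a map $g:B\Pi\to\GG(n)/\OO(n)$ whose restriction to each $Z_m$ comes from an extension of $\sigma'$.

\smallskip\noindent\textbf{Claim.} The map $g$ is null-homotopic.
\smallskip

Granting this, some extension $Z_1\to Y$ of $\sigma'$ becomes null in $\GG/\OO$, and so lifts to $\Omega(\GG/\Top)$. The group $[Z_1,\Omega(\GG/\Top)]$ is finite. Thus $\sigma'$ is the image of a torsion element of
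$$[T,\Omega(\GG/\Top)]=\bigoplus_I\pi_{|I|+1}(\GG/\Top).$$
The torsion in $\pi_*(\GG/\Top)$ consists of the groups $\BZ/2$ in degrees $4j+2$, which map to the Kervaire spheres. So each $w^{|I|}\sigma_I$ is zero or a Kervaire sphere. Since $p$ was arbitrary and $w$ is prime to $p$, the same holds for each $\sigma_I$. This contradicts the hypothesis.

\smallskip\noindent\textbf{Proof of the Claim.} As $\Pi$ is a finite $p$-group, the underlying map $B\Pi\to B\OO(n)$ is induced by a representation $V$ \cite{DZ87}. Its sphere bundle is fiber homotopy trivial. By the generalized Sullivan conjecture \cite{Ca91}, the space of sections of the fiberwise $p$-completion of this bundle is $S(V^\Pi)^\wedge_p$. Comparing with the trivial representation gives $S(V^\Pi)^\wedge_p\simeq(S^{n-1})^\wedge_p$. So $V$ is trivial, and $g$ lifts to $\GG(n)$. By Miller's theorem \cite{Mi84}, $S^{n-1}\to\Map(B\Pi,S^{n-1})$ is a weak equivalence. Since $\GG(n)$ is a union of components of $\Map(S^{n-1},S^{n-1})$, the lift is homotopic to a constant.
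\end{proof}

\section{The hypotheses of the main theorem}

We end with two limits on Theorem \ref{main}. The first shows that the bound $b_2^\pm\geq n$ in part (3) cannot be lowered in general.

\begin{prop}\label{spin}
There is an exotic $9$-torus with $A(\BT)=(\BZ/2)^9$ such that this group does not occur over any simply connected spin $4$-manifold with $b_2<18$. In particular, it occurs over $\#_k(S^2\times S^2)$ if and only if $k\geq9$.
\end{prop}

\begin{proof}
At the prime $2$, Sullivan's map $e:\GG/\OO\to BSO$ has a section \cite[Chapter 5]{MM79}. Also $\Theta_9=(\BZ/2)^3$ surjects onto $\pi_9(\GG/\OO)$. So some $\theta\in\Theta_9$ of order $2$ has non-zero image in $\pi_9BSO$ under $e$. Take $\sigma=\theta x_{\{1,\dots,9\}}$.

Suppose $\pi_1(E)\cong(\BZ/2)^9$ over a simply connected spin $4$-manifold $M$. Then $c=(2a_1,\dots,2a_9)$, where the $a_i$ are linearly independent mod $2$. By Proposition \ref{criterion}, some class in $KO^0(P_c)$ restricts to the non-zero class on the top cell of $T$.

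Fix $i\neq j$, and let $P'$ be the $T^2$-bundle with Euler class $(2a_i,2a_j)$. Integrate along the framed fibers of the principal $T^7$-bundle $P_c\to P'$. We get an element of $KO^{-7}(P')=[P',U/\OO]$ that restricts to the non-zero class on the top cell of $T^2$. The class $w_2\in H^2(U/\OO;\BF_2)$ detects $\pi_2(U/\OO)$, and $w_2^2=0$. So there is $w\in H^2(P';\BF_2)$ that is non-zero on the fiber and has $w^2=0$.

Let $t_i,t_j\in H^1(P';\BF_2)$ be pulled back from $L_2(2)=\mathbb{RP}^5$, so that $t_i^2=a_i$ and $t_j^2=a_j$. By the Leray--Hirsch theorem, $H^*(M;\BF_2)$ injects into $H^*(P';\BF_2)$, and $w=t_it_j+b$ with $b\in H^2(M;\BF_2)$. As $M$ is spin, $0=w^2=a_ia_j+b^2=a_ia_j$, and also $a_i^2=0$. So the mod $2$ intersection form has a totally isotropic subspace of dimension $9$, and $b_2(M)\geq18$.
\end{proof}

The second shows that Theorem \ref{main}(1) is false for $n=4$ if some homotopy $4$-sphere has pairwise non-diffeomorphic iterated connected sums. Exotic $4$-spheres have recently been announced (see \cite{Ve26}); we do not rely on them.

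\begin{prop}\label{four}
Let $\Sigma$ be a homotopy $4$-sphere. If $X=T^4\#\Sigma$ is the fiber of a smooth bundle whose total space has finite fundamental group, then $\#^k\Sigma\cong\#^l\Sigma$ for some $k\neq l$.
\end{prop}

\begin{proof}
The boundary map of the bundle factors through $\pi_1\Diff(X)$. So there is a smooth loop in $\Diff(X)$, based at the identity, whose orbits represent some $v\neq0$ in $\BZ^4$. Choose a surjection $\BZ^4\to\BZ$ that sends $v$ to some $N>0$. The associated cover of $X$ is $T^3\times\BR$ with one copy of $\Sigma$ summed into each $T^3\times(j,j+1)$. The loop lifts to an isotopy from the identity to the deck translation by $N$, generated by a bounded time-dependent vector field.

Multiply this field by a function equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The new time-one map is the identity near $-\infty$ and the translation near $+\infty$. For large $j$ it carries the part over $[-j,j]$ onto the part over $[-j,j+N]$. This is a diffeomorphism
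$$(T^3\times[0,1])\#(\#^{2j}\Sigma)\cong(T^3\times[0,1])\#(\#^{2j+N}\Sigma)$$
that is the identity on the boundary. Embed $T^3\times[0,1]$ in $S^4$ and extend by the identity.
\end{proof}

\end{document}
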